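\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmM}{Main Theorem}
\newtheorem*{corA}{Corollary A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mod}{mod}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathbb H}
\newcommand{\chat}{\widehat{\C}}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\BB}{\mathcal B}
\newcommand{\eps}{\varepsilon}

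\begin{document}

\title[Starting points for Newton's method]{Starting points for Newton's method:\\ Sharp lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hubbard, Schleicher and Sutherland found a set of $O(d\log^2 d)$ points from which Newton's method reaches every root of every polynomial of degree $d$ with roots in the unit disc. We prove that this order of magnitude is optimal. In particular there is no such set with $o(d\log d)$ points, as conjectured by Bollob\'as, Lackmann and Schleicher. We also prove that their bound $O(d(\log\log d)^2)$ for random sets of starting points is optimal. The results concern the full basins of attraction, and the starting points may lie anywhere in the plane.
\end{abstract}

\maketitle

\section{Introduction}

Newton's method converges to a root of a polynomial once it is started close enough to that root. A basic task of its global theory is to say where it should be started when the roots are unknown, and how many attempts are needed to find all of them.

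Let $\PP_d$ be the set of complex polynomials of degree $d\ge2$ with all roots in the unit disc $\D$, and let
\[
N_p(z)=z-\frac{p(z)}{p'(z)}
\]
be the Newton map of $p$. A finite set $S\subset\C$ \emph{finds} a root of $p$ if the $N_p$-orbit of some point of $S$ converges to it, and \emph{misses} the root otherwise. The set is \emph{universal} if it finds every root of every $p\in\PP_d$. We write $s(d)$ for the least cardinality of a universal set.

Universal sets owe their existence to the topology of the basins. Przytycki \cite{Prz} proved that the immediate basin of a root is simply connected and unbounded. Shishikura \cite{Shi09} showed that the Julia set of $N_p$ is connected. Bara\'nski, Fagella, Jarque and Karpi\'nska completed the extension to entire functions in \cite{BFJK14} and gave a unified proof in \cite{BFJK18}, where the search for roots is named as a motivation. Following work of Manning \cite{Man} and Sutherland \cite{Sut}, Hubbard, Schleicher and Sutherland \cite{HSS} used simple connectivity to estimate the \emph{channels} through which the immediate basins extend to infinity. They showed that every root has a channel of modulus at least $\pi/\log d$, and deduced that
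\[
s(d)=O(d\log^2d).
\]
Their sets are the basis of the complexity estimates in \cite{Sch,BAS}.

Bollob\'as, Lackmann and Schleicher \cite{BLS} observed that only a few roots can have nothing but thin channels. Their argument gives, for large $n$, a set of $nd$ points which misses at most $de^{-c\sqrt n}$ roots of any $p\in\PP_d$. They also constructed a random set of $O(d(\log\log d)^2)$ points which, for each $p\in\PP_d$, finds all roots with probability at least $1-1/d$. They conjectured that there is no universal set with $o(d\log d)$ points \cite[Remark 1]{BLS}. As far as we know, even $s(d)=O(d)$ had not been excluded.

We prove that all three upper bounds are sharp, up to the values of the constants.

\begin{thmM}
There is an absolute constant $C$ with the following property. Let $d\ge2$, $n\ge1$, and let $S\subset\C$ have at most $nd$ points. Then there is a polynomial $p\in\PP_d$ with simple roots such that $S$ misses at least $\lfloor de^{-C\sqrt n}\rfloor$ roots of $p$.
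\end{thmM}

Taking $n=(\log d)^2/C^2$ and using \cite{HSS}, we obtain the order of $s(d)$. It exceeds the conjectured lower bound by a factor $\log d$.

\begin{corA}
There are constants $c,C>0$ such that $c\,d\log^2d\le s(d)\le C\,d\log^2d$ for all $d\ge2$.
\end{corA}

\begin{thmB}
There is $c>0$ such that the following holds for all large $d$. Let $S\subset\C$ be a random set, with any distribution, of at most $c\,d(\log\log d)^2$ points. Then there is $p\in\PP_d$ with simple roots such that $S$ finds all roots of $p$ with probability at most $e^{-\sqrt d}$.
\end{thmB}

These are worst-case results for sets chosen in advance. The roots of our polynomials are clustered at many scales. We make no claim about typical polynomials, or about adaptive schemes such as the one in \cite{RSS}.

The mere existence of thin channels does not prove the theorems. The channels must be steered between the points of an arbitrary set $S$. Moreover, the basin of a root accumulates on the whole Julia set, and all of it has to avoid $S$.

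We work in the torus of orbits near infinity, as in \cite{HSS}. Suppose that $S$ has about $L^2$ points per unit area there. One can find many annuli of modulus about $1/L$ which avoid $S$. On the other hand, for the polynomial $z(z^k-1)^M$ the entire basin of $0$ lies in $k$ annuli of modulus about $1/\log k$. (The case $M=1$ illustrates thin channels in \cite{BLS}.) The moduli match when $k=e^{CL}$, but the shapes do not. Our main construction adds $e^{O(L)}$ roots, at widely separated scales, whose combined effect on incoming orbits approximates a prescribed conformal map between two such annuli. The new roots create further components of the basin. We show that these have small area, and then move them off $S$ by adding more roots at random.

Clusters of roots give rise to rescaling limits in the sense of Kiwi \cite{Kiwi}, which were studied for Newton maps by Nie \cite{Nie}. We describe the effect of one added root by the horn map of $z+z^2$, familiar from parabolic renormalization \cite{Shi98}. Building conformal maps out of slit maps goes back to Loewner, and is also the idea of the zipper algorithm \cite{MR}.

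Section~\ref{sec:back} introduces the tools and the estimates for a single added root. The Main Theorem and Theorem~B are proved in Section~\ref{sec:proof}.

\section{Background and preliminary results}\label{sec:back}

The letters $c,C$ denote positive absolute constants, which may change at each occurrence. We write $|B|$ for the area of a set $B$ and $\NN(B,\eps)$ for its $\eps$-neighborhood. In the cylinder $\C/\Z$ and in its quotient tori, $\Im w$ is the \emph{height} of $w$, and a \emph{band} is the region between two horizontal circles. An annulus is \emph{essential} if it is homotopic to such a circle. Hyperbolic metrics have curvature $-1$, so the core geodesic of an annulus $A$ has length $\pi/\Mod A$. For standard facts on iteration and on univalent functions we refer to \cite{Mil,Pom}.

\subsection{Trees of polynomials}
For $m\ge2$ put
\[
\mu_m=1-\frac1m,\qquad \ell_m=\frac{2\pi}{|\log\mu_m|},\qquad \T_m=\C/(\Z+i\ell_m\Z).
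\]
Then
\begin{equation}\label{eq:ell}
\ell_m=2\pi m-\pi+O\Big(\frac1m\Big),\qquad \ell_{m+r}-\ell_m=2\pi r+O\Big(\frac1m-\frac1{m+r}\Big).
\end{equation}
If $q$ has degree $m$, then $N_q(z)=\mu_mz+O(1)$ near infinity. The Poincar\'e function
\[
\Psi_q(w)=\lim_{j\to\infty}N_q^j(\mu_m^{w-j})
\]
is meromorphic in $\C$, has period $i\ell_m$, and satisfies $\Psi_q(w+1)=N_q(\Psi_q(w))$. In a left half-plane it is injective modulo the period and equals $\mu_m^w+O(1)$. Thus $\T_m$ parametrizes the orbits which come from infinity.

Let $a$ be a root of multiplicity $m_a\ge2$, and let $\kappa_a$ be the Koenigs function on its basin, so that $\kappa_a\circ N_q=\mu_{m_a}\kappa_a$ and $\kappa_a'(a)=1$. The equation
\[
\mu_{m_a}^{h_a(w)}=\kappa_a(\Psi_q(w))
\]
defines a holomorphic \emph{transit map} $h_a$ from an open subset of $\T_m$ to $\T_{m_a}$. The isolated points where the right-hand side vanishes are its \emph{punctures}.

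\begin{defn*}
A \emph{tree} of degree $m$ is defined recursively. It consists of a polynomial $q$ of degree $m$ with at least two distinct roots, such that all critical points of $N_q$ converge to roots. To some (possibly none) of the multiple roots $a$ there are attached a tree $\TT_a$ of degree $m_a$ and a point $\tau_a\in\T_{m_a}$. The \emph{leaves} are the remaining roots of $q$ and the leaves of the trees $\TT_a$.

Let $w\in\T_m$, and let $\Psi_q(w)$ lie in the basin of $a$. If $a$ is a leaf, the \emph{fate} of $w$ is $a$. Otherwise it is the fate of $h_a(w)+\tau_a$ in $\TT_a$, provided this is defined. We also allow the fate function of a tree to be precomposed with a translation of $\T_m$.
\end{defn*}

The Newton maps in a tree are hyperbolic, so their Julia sets have zero area. Hence the fate is defined and locally constant on an open set of full measure. For $z_0\in\D$ define $\pi_{z_0}:\C\setminus\{z_0\}\to\T_m$ by $\mu_m^{\pi_{z_0}(z)}=z-z_0$.

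\begin{lem}[\bf Realization of trees]\label{lem:tree}
Let $\TT$ be a tree of degree $m$ and let $z_0\in\D$. There are polynomials $p_i\in\PP_m$, whose roots correspond to the leaves of $\TT$ with the same multiplicities, with the following property. If $\pi_{z_0}(z)$ has a fate, then for all large $i$ the $N_{p_i}$-orbit of $z$ converges to the corresponding root.
\end{lem}

\begin{proof}
Let $E\subset\T_m$ be a compact set of points with fates. We show by induction on the depth of the tree that there is a monic polynomial $p$, with roots corresponding to the leaves, such that $\Psi_p(w)$ lies in the basin prescribed by the fate of $w$, for all $w\in E$. A translation of $\T_m$ amounts to rescaling $p$, so we may ignore it.

Let $p_a$ be such a polynomial for $\TT_a$ and the compact set $h_a(E)+\tau_a$. Put $s_a=\mu_{m_a}^{j-\tau_a}$, and obtain $q_j$ from $q$ by replacing each factor $(z-a)^{m_a}$ with $s_a^{m_a}p_a((z-a)/s_a)$. As $j\to\infty$, we have $\Psi_{q_j}\to\Psi_q$ in a left half-plane, and $N_{q_j}\to N_q$ locally uniformly away from the modified roots. This settles the points of $E$ whose fate is a root of $q$.

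Let $a$ be a modified root and write $\mu=\mu_{m_a}$. Comparing logarithmic derivatives gives
\[
N_{q_j}(z)=N_q(z)+O(s_a)+o(1)|z-a|^2\qquad\text{for } R|s_a|\le|z-a|\le1/R,
\]
where $R$ is large and fixed. Hence an orbit $(z_l)_{l\ge1}$ in this region satisfies
$\kappa_a(z_{l+1})=\mu^l(\kappa_a(z_1)+o(1))+O(s_a)$.
Fix a large $j_0$. It follows that for large $j$ the orbit determined by $w\in E$ contains a point $z$ with
\[
(z-a)/s_a=\mu^{h_a(w)+\tau_a-j_0}+O(1),
\]
where the error is bounded independently of $j_0$. The $j_0$-th iterate of this point under $N_{p_a}$ is close to $\Psi_{p_a}(h_a(w)+\tau_a)$. In the coordinate $(z-a)/s_a$ the maps $N_{q_j}$ converge to $N_{p_a}$. So $p=q_j$ works for large $j$.

By the definition of $\Psi_p$, the polynomial $p(\mu_m^{-j}(z-z_0))$ belongs to $\PP_m$ for large $j$ and has the required behavior on any given compact subset of $\pi_{z_0}^{-1}(E)$. An exhaustion completes the proof.
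\end{proof}

\subsection{Grafts}
Let $m$ be large, $r\ge1$ and $q(z)=z^r(z-1)^m$. A \emph{graft of weight $r$} is the transit map $h$ of the root $1$, composed with arbitrary translations on both sides. It maps an open subset of $\T_{m+r}$ to $\T_m$. A graft turns a tree of degree $m$ into a tree of degree $m+r$ with one more leaf. We denote by $K$ and $\Omega$ the subsets of $\T_{m+r}$ which correspond to the basins of $0$ and $1$, and by $J$ their common boundary. Thus the points of $K$ have the new leaf as their fate.

We need a standard fact. If $\varphi$ embeds a band conformally in $\C/\Z$ and is homotopic to the inclusion, then there is a translation $\iota$ such that
\begin{equation}\label{eq:long}
|\varphi-\iota|+|\varphi'-1|\le Ce^{-2\pi y}
\end{equation}
at points of distance $y\ge1$ from the boundary of the band. Indeed, $\varphi'$ is bounded at distance $1/2$ from the boundary by Koebe's theorem, and one expands it in a Fourier series.

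\begin{lem}[\bf Structure of a graft]\label{lem:graft}
Let $h$ be a graft of weight $r$.
\begin{enumerate}[\rm(a)]
\item $K$ and $\Omega$ are essential annuli of moduli $\ell_{2r}/2$ and $\ell_{2m}/2$.
\item $h$ has one critical value $v$, and is a covering over $\T_m\setminus\{v\}$.
\item Let $\Sigma$ be the complement of the horizontal circle through $v$ (the \emph{critical circle}), and let $\Sigma_y$ be the set of points at distance at least $y$ from this circle. There is a univalent \emph{main branch} $\varphi:\Sigma\to\Omega$ of $h^{-1}$ which satisfies \eqref{eq:long} for a translation $\iota:\Sigma\to\T_{m+r}$.
\item The complement of $\iota(\Sigma)$ is a band of height $\ell_{m+r}-\ell_m$ (the \emph{inserted band}). The set $K$ lies within distance $C$ of it, and the complement of $K\cup\varphi(\Sigma_1)$ lies within distance $C$ of its boundary.
\item Let $\varrho(w)$ be the sum of $|h'(x)|^{-2}$ over $x\in h^{-1}(w)\setminus\varphi(\Sigma_1)$. Then $\int_{\T_m}\varrho\le C$, and $\varrho\le C/y$ on $\Sigma_y$ for $y\ge2$.
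\end{enumerate}
\end{lem}

\begin{proof}
(a) The map $N=N_q$ has degree two and two attracting fixed points. So the basins are complementary Jordan domains, each containing one critical point. On the basin of a root of multiplicity $j$, comparison of multipliers shows that $N$ is conjugate to the self-map
\begin{equation}\label{eq:model}
z\mapsto\mu_{2j}(z+1/z)
\end{equation}
of the right half-plane. The orbits of this map which come from infinity form an annulus of modulus $\ell_{2j}/2$ (this is the computation of \cite{HSS}). Both annuli are essential, since each basin contains a real half-line.

(b) Let $\kappa=\kappa_1$, and let $z_*$ be the critical point in the basin of $1$. The point $v$ corresponds to $\kappa(z_*)$. Let $D\subset\T_m\setminus\{v\}$ be a small disc and let $h(x)\in D$. For large $j$, the local inverse of $\kappa$ identifies $D$ with a neighborhood of $\Psi_q(x+j)$ which avoids the critical orbits. Pull it back along the orbit $\Psi_q(x+l)$, $l\to-\infty$. The pullbacks take values in the basin and tend to its boundary point $\infty$ at one point, hence locally uniformly. Composing with the local inverse of $\Psi_q$ gives a branch of $h^{-1}$ on $D$ through $x$.

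(c) The critical values of $\kappa$ lie on the ray $\kappa(z_*)[1,\infty)$. So the local inverse of $\kappa$ extends to a univalent map $\psi$ on $\C\setminus\kappa(z_*)[0,\infty)$, with $N(\psi(\zeta))=\psi(\mu_m\zeta)$. The quotient of this slit plane by $\mu_m$ is $\Sigma$. The backward orbit $\psi(\mu_m^{-j}\zeta)$ leaves every compact subset of the basin, with bounded hyperbolic steps. Its limit points are therefore fixed points in the Julia set, so it tends to infinity. The corresponding point of $\Omega$ defines $\varphi$. Since $\Omega$ is essential, a lift of $\varphi$ commutes with $w\mapsto w+1$, and \eqref{eq:long} applies.

(d) Apply \eqref{eq:long} to $\varphi$ and to the uniformization of $K$, whose modulus is $2\pi r+O(1)$.

(e) The integral equals $|\Omega\setminus\varphi(\Sigma_1)|$, which is bounded by (d). By (b), $\varrho$ is subharmonic in the interior of $\Sigma_1$. Now use the mean value inequality on a disc of radius $y-1$ in the universal cover, which covers each point at most $2y$ times.
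\end{proof}

So a graft cuts $\T_m$ along a horizontal circle and inserts a band, and far from the cut it is almost a translation. The point $v\in\T_m$ can be chosen freely. \emph{Local coordinates away from the cut will always be carried from one torus to the other by $\iota$.}

A graft of weight $1$ is a \emph{unit graft}. In this case the coordinate $\zeta=-1/(mz)$ conjugates $N_q$ to
\[
P(\zeta)=\lambda\zeta+\zeta^2,\qquad\lambda=1+1/m.
\]
The point $z=\infty$ becomes $0$, the root $1$ becomes $1-\lambda$, and $K$ corresponds to the escaping set of $P$.

\begin{lem}[\bf The exceptional set]\label{lem:Z}
Let $\Delta\ge C$ and $m\ge\Delta^C$, and let $r=1$ or $r\ge\Delta^C$. There is a set $Z\subset\T_{m+r}$, within distance $C$ of the boundary of the inserted band, such that $|Z|\le C/\Delta^2$ and the following hold.
\begin{enumerate}[\rm(a)]
\item If $x\notin Z$, then either the disc $D(x,1/m)$ lies in $K$, or $h$ is defined and $|h'|\le m^2$ on it.
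\item If $r=1$, then $h^{-1}(\Sigma_\Delta)\setminus\varphi(\Sigma_\Delta)\subset Z\subset\NN(J,C/\Delta)$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1. We have $|\NN(J,2\eps)|\le\Delta^{-2}$ for some $\eps=\Delta^{-C}$.}

Suppose first that $r\ge\Delta^C$, and put $\eta=\min(m,r)^{-1/4}$. Let $f$ uniformize $K$ or $\Omega$ by a band. The mean of $f'$ on horizontal circles is $1$, so $\int|f'-1|^2$ is the area of the annulus minus its modulus. By \eqref{eq:ell} and Lemma~\ref{lem:graft}(a), the two integrals add up to $O(\eta^4)$. Hence $|f'-1|\le C\eta$ at distance at least $\eta$ from the boundary. Each annulus therefore contains a band whose height is its modulus minus $O(\eta)$, and $J$ lies in two bands of height $O(\eta)$.

Now let $r=1$. The disc $D_0=D(-\lambda/2,\lambda/2)$ is mapped into itself by $P$, and the critical orbit lies in $I=[-\lambda/2,0]$. Every point $\zeta$ of the Julia set satisfies $|\zeta|\le3$ and $\dist(\zeta,I)\ge c|\zeta|$. We claim that for $0<s\le|\zeta|$ the disc $D(\zeta,Cs)$ contains a disc of radius $cs$ in the Fatou set.

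By density we may assume that the orbit $(\zeta_j)$ of $\zeta$ avoids $0$. Put $s_j=|\zeta_j|/|(P^j)'(\zeta)|$. By Koebe's theorem $|P^j|\le6$ on $D(\zeta,cs_j)$, so $s_j\to0$. Choose $j$ with $s_{j+1}<s\le s_j$ and put $t=s|(P^j)'(\zeta)|$. Then
\[
|\zeta_j|\,|\zeta_j+\lambda|/8\le t\le|\zeta_j|.
\]
So $\zeta_j$ is within $16t$ of one of the points $0,-\lambda\in\partial D_0$. It can thus be joined to a disc of radius $ct$ in $D_0$ by a path of length at most $Ct$, with the path and the disc at distance at least $ct$ from $I$. Pulling back by $P^j$ with bounded distortion proves the claim.

Near $\zeta=0$ the torus coordinate is univalent, so $J$ is porous at scales below $1$, uniformly in $m$. It lies in a band of bounded height. Hence $|\NN(J,\eps)|\le C\eps^c$.

\emph{Step 2. The derivative.}
Let $x\in\Omega$, and let $D$ be the disc about $x$ of radius $c\min(1,\dist(x,J))$. By the Schwarz lemma, the sets $\Psi_q(D+j)$, $j\in\Z$, have small hyperbolic diameter in the basin. The map $N_q$ is injective on such a set unless it is hyperbolically close to the critical point. This happens for at most one $j$, because in the model \eqref{eq:model} the critical point is $1$ and its forward orbit lies in $[3/2,\infty)$. Hence $\kappa\circ\Psi_q$ is at most two-to-one on $D$.

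In particular $D$ contains at most two punctures, so there are at most $C/\eps^2$ punctures outside $\NN(J,\eps)$. Let $Z_0$ be the union of $\NN(J,2\eps)$ and the discs of radius $\eps^2$ about these punctures. Then $|Z_0|\le C/\Delta^2$. If $f$ is zero-free and at most two-to-one on a disc of radius $s$, then Bloch's theorem applied to $\log f$ gives $|f'/f|\le C/s$ at the center. So $|h'|\le Cm/\eps^2$ on $D(x,\eps^2/2)$ for $x\in\Omega\setminus Z_0$. This proves (a) for every $Z\supset Z_0$. For $r>1$ we take $Z=Z_0$.

\emph{Step 3. Long jumps.}
Let $r=1$ and use the coordinate $\zeta$. Regard the map $\psi$ in the proof of Lemma~\ref{lem:graft}(c) as a univalent function on the strip which covers $\Sigma$. Let $W$ be the image of the substrip over $\Sigma_\Delta$, so that $P:W\to W$ is a bijection. Since $\psi$ omits $1-\lambda$, Koebe's theorem gives, for $\zeta=\psi(w)\in W$,
\[
|\zeta|\,|\zeta-(1-\lambda)|=|\psi(w+1)-\psi(w)|\le C|\zeta-(1-\lambda)|/\Delta.
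\]
Hence $W\subset D(0,C/\Delta)$. If $x\in h^{-1}(\Sigma_\Delta)\setminus\varphi(\Sigma_\Delta)$, the two-sided orbit determined by $x$ ends in $W$ but is not contained in $W$. So it meets $-\lambda-W\subset D(-\lambda,C/\Delta)$. The orbit of a puncture passes through $-1$, which lies in the same disc.

The disc $D(-\lambda,1/4)$ avoids the postcritical set, so all inverse branches $\phi_i$ of the Poincar\'e function of $P$ exist on it. We count them modulo the period. The point $-\lambda-1/10$ is mapped to the positive real axis and escapes. So a disc $D'$ of fixed radius about it consists of escaping points and is disjoint from its forward images. The sets $\phi_i(D')$ project injectively to disjoint subsets of $K$. Hence $\sum|\phi_i'(-\lambda)|^2\le C|K|\le C$.

We let $Z$ be the union of $Z_0$ and the projections of the sets $\phi_i(D(-\lambda,C/\Delta))$. The latter have total area at most $C/\Delta^2$. They lie in $\NN(J,C/\Delta)$, because $-\lambda$ is in the Julia set.
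\end{proof}

\subsection{Unit grafts and the horn map}
Consider a unit graft, and use a coordinate $w$ in which $\iota$ is the identity below the critical circle. Put $u=e^{2\pi iw}$ and $a=e^{2\pi iv}$. We speak of the unit graft \emph{at $a$}. It has the form $h(u)=aG_m(u/a)$, and $K$ lies in $\{c\le|u/a|\le C\}$. Expanding $h(w)-w$ in a Fourier series gives
\begin{equation}\label{eq:exp}
h(u)=u+c_0(m)a+c_1(m)\frac{a^2}u+O\Big(\frac{|a|^3}{|u|^2}+|u|e^{-m}\Big),\qquad C\le|u/a|\le e^m.
\end{equation}
Grafts are symmetric under complex conjugation of $w$, so there is a mirror statement above the critical circle.

We use two known results. First, the horn map of $\zeta+\zeta^2$, viewed as a map to $\C^*$, is a covering over the complement of its single critical value \cite{BE,Che}. Second, let $f:U\to\chat$ be holomorphic, with $U\ne\chat$, and let it have a parabolic fixed point near which no iterate is the identity. Then each cycle of immediate basins of this point contains a singular value of $f$ (Fatou's theorem, see \cite[Section 1]{Che}).

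\begin{lem}[\bf The parabolic limit]\label{lem:horn}
There are a domain $U\ni\infty$ and a holomorphic map $G(u)=u+c_0+c_1/u+\cdots$ on $U$ such that, on each compact subset of $U\setminus\{\infty\}$, the maps $G_m$ are defined for large $m$ and converge uniformly to $G$. We have $c_0(m)\to c_0\ne0$ and $c_1(m)\to c_1\ne0$. The orbit of $1$ under $G$ and the orbit of $-1$ under $-G$ stay in $U\setminus\{\infty\}$ and tend to infinity.
\end{lem}

\begin{proof}
The convergence is an instance of a classical phenomenon \cite{Glu}, and has a short proof here. The linearizing coordinates of $P$ at $0$ and at $1-\lambda$ give univalent solutions of $\Phi\circ P=\Phi+1$, on $\C\setminus(-\infty,0]$ and on $\{\Re(1/\zeta)<-10\}\setminus[1-\lambda,0]$ respectively. Normalize them to vanish at $1$ and at $-1/20$. By Koebe's theorem they form normal families as $\lambda\to1$. Every limit is a Fatou coordinate of $\zeta+\zeta^2$, and is therefore unique. By the functional equation, the transit maps converge to the horn map, locally uniformly on its domain. The translations $\iota$ converge as well, since up to $o(1)$ they are determined by the mean of $h(w)-w$ on a fixed low horizontal circle.

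Let $U$ be the component of the domain adjacent to the lower end, together with this end. It omits a neighborhood of $0$, since the positive real axis escapes. The singular values of $\pm G$ are among $0,\infty,\pm1$. An iterate of $\pm G$ has dense image on each component of its domain, so it is not the identity near infinity. By Fatou's theorem, $\pm G$ has exactly one cycle of petals at infinity, and it attracts $\pm1$. For $G$ this means $c_0\ne0$. For $-G$ it means $c_1\ne0$, since $(-G)^2(u)=u+2c_1/u+\cdots$.
\end{proof}

\begin{lem}[\bf A random unit graft]\label{lem:random}
Let $h_0$ be a unit graft with critical value $0$, let $v$ be uniformly distributed in $[0,1]+i[0,1]$, and put $h_v(x)=h_0(x-v)+v$. Let $x$ be at distance $y\le m/10$ from the inserted band of $h_0$, and let $B\subset\Sigma_C$ be measurable. Then $h_v(x)\in B$ with probability at most $Ce^{4\pi y}|B|$.
\end{lem}

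\begin{proof}
We may assume that $B$ lies in a unit square. Consider first those $v$ for which $x-v$ is the main preimage of a point of $B-v$. By \eqref{eq:exp} and $c_0\ne0$, the map $v\mapsto h_v(x)$ has bounded multiplicity there, and its derivative has modulus at least $ce^{-2\pi y}$. These $v$ contribute at most $Ce^{4\pi y}|B|$.

Let $\phi_i$ be the other branches of $h_0^{-1}$ on a disc of bounded radius in the universal cover which contains all the sets $B-v$. Lemma~\ref{lem:graft}(e) and the mean value inequality give $\sum\sup|\phi_i'|^2\le1/4$. If $x-v=\phi_i(w)$, then $h_v(x)=x+w-\phi_i(w)$. This point lies in $B$ for a set of $w$ of area at most $C|B|$. Since $v=x-\phi_i(w)$, these branches contribute at most $C|B|\sum\sup|\phi_i'|^2$.
\end{proof}

\subsection{Thin annuli}

\begin{lem}[\bf An annulus between the points]\label{lem:maze}
Let $L\ge1$, and let $X\subset\C/\Z$ have at most $CL^2$ points in $\{|\Im w|\le3\}$. There is an essential annulus of modulus at least $c/L$, at distance at least $c/L^2$ from $X$, contained in a band of height $1/L$ in $\{|\Im w|\le2\}$.
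\end{lem}

\begin{proof}
Put $\rho(w)=\min(\dist(w,X),1/L)$. The integral of $1/\rho$ over $\{0\le\Im w\le1\}$ is at most $L+CL^2\cdot2\pi/L\le CL$. So there is $y_0\in[0,1]$, at distance at least $c/L^2$ from the heights of all points of $X$, with $\int_0^1dx/\rho(x+iy_0)\le CL$. Take the annulus $\{x+iy:|y-y_0|<\rho(x+iy_0)/2\}$. Since $\rho$ is $1$-Lipschitz, the coordinates $\int dx/\rho(x+iy_0)$ and $(y-y_0)/\rho(x+iy_0)$ map it $C$-quasiconformally onto a cylinder of height $1$ and circumference at most $CL$.
\end{proof}

\begin{lem}[\bf A basin inside thin annuli]\label{lem:thin}
Let $k,M$ be large, $m=kM+1$ and $q(z)=z(z^k-1)^M$. All critical points of $N_q$ converge to roots. There are an annulus $A_*\subset\C/\Z$ with core geodesic $\R/\Z$ and
\[
c/\log k\le\Mod A_*\le C/\log k,
\]
and a set $Q_0\subset A_*$ within hyperbolic distance $C\log k$ of the core, with the following property. After a translation of $\T_m$, every point outside the $k$ sets $Q_0+ij\ell_m/k$ is mapped by $\Psi_q$ into the basin of a non-zero root.
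\end{lem}

\begin{proof}
The map $\zeta=-k/(mz^k)$ semiconjugates $N_q$ to
\[
g(\zeta)=\Lambda\zeta(1+\zeta/k)^k,\qquad\Lambda=\mu_m^{-k}=1+O(1/M).
\]
The non-zero roots correspond to the fixed point $-k/m$. Let $W$ be its basin. The sector $\{0<|\zeta|<1/2,\ |\arg(-\zeta)|<\pi/4\}$ is mapped into itself, so it lies in $W$. If $1/2\le|\zeta|\le k^{2/3}$ and $|\arg(-\zeta)|\le1/k$, then $|g(\zeta)|\le\Lambda|\zeta|e^{-0.9|\zeta|}<1/2$ and $\arg(-g(\zeta))=O(k^{-1/3})$. Hence
\begin{equation}\label{eq:sector}
\{0<|\zeta|\le k^{2/3},\ |\arg(-\zeta)|\le1/k\}\subset W.
\end{equation}
In particular $W$ contains $\zeta_0=-k/(k+1)$, which corresponds to the non-zero critical points of $N_q$.

On the upper half-plane $\HH$ put $\theta(\zeta)=\Im\log g(\zeta)=\arg\zeta+k\arg(1+\zeta/k)$. The function $\log g$ is a Schwarz--Christoffel map of $\HH$ onto the strip $0<\theta<(k+1)\pi$ with a slit on the line $\theta=\pi$. So $\Gamma=\{\theta=\pi\}$ is an arc from $\zeta_0$ to infinity, and $g$ has an inverse branch $\gamma:\HH\to V=\{\theta<\pi\}$. Elementary estimates give $\Re\zeta>-2$ on $V$ and $|\zeta|\ge1/2$ on $\HH\setminus V$. Put $x=\frac12\log k$. On $\{\theta<2\pi\}$ we have $\Im\zeta<(k+\Re\zeta)\tan(2\pi/k)$, and therefore
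\begin{equation}\label{eq:wedge}
\theta(\zeta)<2\pi\ \text{ and }\ |g(\zeta)|>k^{2/3}\quad\Longrightarrow\quad\Re\zeta>x+1.
\end{equation}

\emph{The annulus.} Extend $\gamma$ to $\C\setminus(-\infty,0]$ by symmetry, and put $\Phi=\log(\lim\Lambda^j\gamma^j)/\log\Lambda$. This is a univalent branch of the inverse of the Poincar\'e function $\Psi$ of $g$. It maps $\HH$ into $\{0<\Im w<\ell_m/(2k)\}$. Let $\Gamma_x$ be the part of $\Gamma$ up to its first point with real part $x$, and let $\Gamma^+$ be the projection of $\Phi(\Gamma_x)$ to $\C/\Z$. Since $\zeta_0<g(\zeta_0)$, the boundary value $\gamma(\zeta_0+i0)$ lies on $\Gamma_x$. Thus $\Gamma^+$ is a continuum containing an essential loop. Let $A_*$ be the annulus between $\Gamma^+$ and its mirror image. By symmetry its core is $\R/\Z$.

The points of $\HH$ which $\Phi$ sends to $\Gamma^+$ are those of $\bigcup_{j\ge0}\gamma^j(\Gamma_x)$. They lie in $\overline V\cap\{\Re\zeta\le x\}$, because $|g|>x^2$ on $\{\Re\zeta>x\}$. So $\Phi$ maps both of the overlapping domains $\{\Re\zeta>x\}$ and $\{\theta>\pi\}$ into $A_*$, and does not increase their hyperbolic distances.

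The segment $[x+1,g(x+1)]$ covers the core, so the core has length at most $\log k$. On the other hand, $[x/2,x]$ maps injectively into the core, and each of its points is within distance $7$ of $\Gamma_x$. By Koebe's theorem the hyperbolic metric of $A_*$, pulled back to this segment, has density at least $c$. So the core has length at least $cx$. This proves the bounds on the modulus.

\emph{The set $Q_0$.} Put $Q_0=\{w\in\C/\Z:|\Im w|\le\ell_m/(2k),\ \Psi(w)\notin W\}$. We must bound the distance of $w\in Q_0$ from the core. By symmetry and \eqref{eq:sector} we may assume $0<\Im w<\ell_m/(2k)$. The orbit $\Psi(w+j)$ lies in $V$ for $j$ near $-\infty$. Suppose it stayed in $V$ forever. Its argument would increase with increments tending to $0$, so it would accumulate only on $[-2,0]$. This is impossible, as $[-2,0)\subset W$ and $0$ is repelling. Hence $w=\Phi(\zeta)$ modulo $\Z$, for some $\zeta\in\HH\setminus W$ with $\theta(\zeta)\ge\pi$.

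Let $V'=\{\theta<2\pi,\ \Re\zeta>x+1\}$. Its points are at bounded hyperbolic distance from the real axis in $\{\Re\zeta>x\}$. If $|\zeta|>k^{2/3}$, then $\gamma(\zeta)\in V'$ by \eqref{eq:wedge}. If $\theta(\zeta)\le\pi+1/k$, then $\zeta\in V'$ by \eqref{eq:sector} and \eqref{eq:wedge}. In the remaining case $\log g(\zeta)$ lies in the rectangle $[-k,k]+i[\pi+1/k,k]$. This rectangle has hyperbolic diameter $O(\log k)$ in the strip $\pi<\theta<(k+1)\pi$. It contains $\log k+3\pi i/2$, which corresponds to a point of $V'$. So in all cases $w$ lies in $A_*$, within $C\log k$ of the core.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Both theorems of the introduction will follow from the next statement.

\begin{thm}[\bf One missed leaf]\label{thm:one}
For every large $L$ there is an integer $d_0$, with $4L^2\le d_0\le e^{CL}$, such that the following holds. If $X\subset\T_{d_0}$ has at most $L^2d_0$ points, then there are a tree of degree $d_0$ and a simple leaf $\alpha$ such that every point of $\NN(X,e^{-d_0})$ has a fate, and this fate is not $\alpha$.
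\end{thm}

The leaf $\alpha$ will be the root $0$ of the polynomial of Lemma~\ref{lem:thin}, and the rest of the tree will be a chain of grafts. The proof has three parts.
\begin{enumerate}[\rm(a)]
\item Chains of unit grafts approximate certain elementary conformal maps (Lemma~\ref{lem:move}).
\item They approximate conformal maps between thin annuli (Proposition~\ref{prop:deform}).
\item The unwanted parts of the basin can be moved off $X$ (Subsection~\ref{ss:avoid}).
\end{enumerate}
The grafts of a chain are numbered in the order in which an orbit meets them. In (a) and (b) we keep the orbits of the critical values away from all later grafts. This provides the distortion bounds needed in (c).

\subsection{Elementary moves}
For small $\delta>0$ put
\[
\A_\delta=\{\delta\le|u|\le1/\delta\},\qquad R_\delta=\{1+\delta\le|z|\le1/\delta\},\qquad\xi(z)=(z+1)^2/z.
\]
Note that $\xi$ maps $\{|z|>1\}$ conformally onto $\C\setminus[0,4]$.

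\begin{defn*}
A \emph{$\delta$-move} is a map $g:E\to\C$ of one of the following kinds.
\begin{itemize}
\item A \emph{translation} $g(u)=u+b$, where $b\in\A_\delta$ and $E+sb\subset\A_\delta$ for $0\le s\le1$.
\item A \emph{closing move} $g=\beta\,\xi\circ F^{-1}$ on $E\subset F(R_\delta)$. Here $F(z)=\beta z+O(1)$ is univalent on $\{|z|>1-\delta\}$, with $F(1)=0$ and $\beta\in\A_\delta$.
\item An \emph{opening move}, which is the inverse of a closing move.
\end{itemize}
\end{defn*}

A $\delta$-move is also a $\delta'$-move for every $\delta'<\delta$.

\begin{lem}[\bf Realization of a move]\label{lem:move}
Let $g:E\to\C$ be a $\delta$-move. Let $V\subset\A_\delta$ have at most $1/\delta$ points, and let $\nu$ be a measure of mass at most $1$ on $\A_\delta$. For every even $T\ge\delta^{-C}$ and every $m\ge T$ there is a chain of $T$ unit grafts from $\T_{m+T}$ to $\T_m$, at points $a_j$ with $T^{-2}\le|a_j|\le T^{-1/3}$, with the following properties.
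\begin{enumerate}[\rm(a)]
\item The orbits of the points of $E\cup V$, and of all points of $\A_\delta$ outside a set of $\nu$-measure at most $\delta$, stay in $\{T^{-1/10}\le|u|\le T^{1/10}\}$.
\item On $E$ the composition of the grafts differs from $g$ by at most $\delta$.
\item The orbit of each critical value stays in $\{T^{-3}\le|u|\le T\}$. At each later graft it is at distance at least $c$, in the torus, from the annulus $K$ of that graft.
\end{enumerate}
\end{lem}

\begin{proof}
Steps 1--5 treat closing and opening moves.

\emph{Step 1. A flow with one pole.}
Let $\Theta_t$ be the flow of the Loewner field $\zeta(\zeta+1)/(\zeta-1)$. It satisfies $\xi\circ\Theta_t=e^t\xi$, and for $t\ge0$ it maps $\D$ univalently into itself, fixing $0$. Put $r_i=1-2^{-i}\delta$, $\tau=\delta^{C_1}$ and $t_1=\log(1/\tau)$. The absolute constant $C_1$ will be fixed in Step 5, and the other constants may depend on it. For $t$ in a complex $\delta^C$-neighborhood of $[0,t_1]$, the map $\Theta_t$ is univalent near $D_1=\{|z|\le r_1\}$ and maps $D_1$ into $\{|\zeta|<r_2\}$.

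Extend $F$ from $\{|z|\ge r_1\}$ to a quasiconformal homeomorphism of $\C$. Let $f_t$ be the quasiconformal homeomorphism of $\C$ which is conformal outside $\Theta_t(D_1)$, for which $f_t\circ\Theta_t\circ F^{-1}$ is conformal near $F(D_1)$, and which satisfies
\[
f_t(1)=0,\qquad f_t(\zeta)=\beta e^{-t}\zeta+O(1)\quad\text{as }\zeta\to\infty.
\]
Then $f_0=F$. Outside $\Theta_t(D_1)$ the value $f_t(\zeta)$ is holomorphic in $t$. To see this near $t=t_0$, use a fixed cut-off function to extend $\Theta_t\circ\Theta_{t_0}^{-1}$ from a neighborhood of $\Theta_{t_0}(D_1)$ to a diffeomorphism equal to the identity outside a slightly larger neighborhood. The composition of $f_t$ with this diffeomorphism has a Beltrami coefficient holomorphic in $t$, and the Ahlfors--Bers theorem \cite{AB} applies.

In the coordinate $u=f_t(\zeta)$, the velocity of the flow is holomorphic on $\C^*$. Near $f_t(\Theta_t(D_1))$ this holds because $f_t\circ\Theta_t\circ F^{-1}$ is conformal, and elsewhere by the chain rule. The velocity has a simple pole at $0$, and it is bounded at infinity by the normalization. So
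\begin{equation}\label{eq:flow}
\frac{du}{dt}=b_0(t)+\frac{b_1(t)}u,\qquad b_1(t)=2f_t'(1)^2.
\end{equation}
The function $x(t,u)=e^{-t}\xi(f_t^{-1}(u))$ is constant along the flow, and
\begin{equation}\label{eq:x}
x(t,u)-x(t,0)=e^{-t}(\zeta-1)^2/\zeta,\qquad x(t,0)=4e^{-t}.
\end{equation}

We have no control of the dilatation of $F$, so we use $f_t$ only on $\{|\zeta|>r_2\}$, where it is univalent. For $|\zeta|\ge r_3$ the distortion theorem shows that $|f_t'(\zeta)|$ and $|f_t(\zeta)/(\zeta-1)|$ lie between $\delta^C$ and $\delta^{-C}$. With Cauchy's estimates this has the following consequences. The functions $b_0,b_1,1/b_1$ and their derivatives are bounded by $\delta^{-C}$. If $r_3\le|\zeta|\le\delta^{-C}$, then $\zeta$ and $x$ are holomorphic functions of $(t,u)$, bounded by $\delta^{-C}$, on a bidisc of radius $\delta^C$ about $(t,f_t(\zeta))$.

\emph{Step 2. The path.}
For $0\le s\le1$ put $t(s)=s(t_1+i\theta)$ for a closing move and $t(s)=t_1-s(t_1+i\theta)$ for an opening move. Here $0\le\theta\le\theta_0$, and $\theta_0$ is a high power of $\delta$. From now on we use $s$ as time and absorb the factor $t'(s)$ in $b_0$ and $b_1$. The pole has $x$-coordinate $x_0(s)=4e^{-t(s)}$.

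Let $\omega$ be a still higher power of $\delta$. A point with $|u|\le\delta^{-C}$ is \emph{clear} at time $s$ if $|\zeta|\ge r_3$ and $\dist(x,x_0([s,1]))\ge\omega$. For a closing move, we also call clear the points with $|\zeta|<r_3$.

For an opening move, all points of $\A_\delta$ have $|\zeta|>1$ at time $0$, since $f_{t_1}(\overline\D)$ has diameter at most $4|\beta|\tau<\delta$. For either move, a point of $\A_\delta$ with $|\zeta|\ge r_3$ has $|x-x_0(0)|\ge\delta^C$ by \eqref{eq:x}. So it fails to be clear only for $\theta$ in a set of measure at most $\delta^{-C}\omega$. By Fubini's theorem we can fix $\theta$ so that all points of $V$, and all points outside a set of $\nu$-measure at most $\delta$, are clear at time $0$.

\emph{Step 3. The grafts.}
Put $\sigma=2/T$. At each of the times $s=0,\sigma,\dots,1-\sigma$ we use a pair of grafts, at $a$ and $a'$. Let $\tilde c_i$ and $\tilde c_i'$ be their coefficients in \eqref{eq:exp}. By Lemma~\ref{lem:horn} we can define $a,a'$ by
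\[
\big(\tilde c_1+\tilde c_1'(\tilde c_0/\tilde c_0')^2\big)a^2=\sigma b_1(s),\qquad\tilde c_0a+\tilde c_0'a'=\sigma b_0(s).
\]
With a consistent choice of square roots, the ratio of any two consecutive positions in the chain is close to $-1$, and the positions have the stated size. For $C|a|\le|u|\le T$ the pair acts by
\begin{equation}\label{eq:euler}
u\mapsto u+\sigma\Big(b_0(s)+\frac{b_1(s)}u\Big)+O\Big(\frac{|a|^3}{|u|^2}+\frac{\delta^{-C}\sigma^{3/2}}{|u|}\Big).
\end{equation}

Follow the orbit of a clear point. As long as $|\zeta|\ge r_3$ and $x$ is within $\omega/2$ of its initial value, \eqref{eq:x} gives $u\in\A_{\delta^C}$. Then \eqref{eq:euler} agrees with the flow up to $\delta^{-C}\sigma^{3/2}$, and a pair of grafts changes $x$ by at most $\delta^{-C}\sigma^{3/2}$. The total change is at most $\delta^{-C}\sigma^{1/2}$, which is less than $\omega/2$ when $T$ exceeds a high power of $1/\delta$.

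Near the circle $|\zeta|=r_3$ we have $\Re\frac{\zeta+1}{\zeta-1}\le-c\delta$. So there each pair strictly decreases $|\zeta|$ for a closing move, and strictly increases it for an opening move. In the first case an orbit which enters $\{|\zeta|<r_3\}$ stays there, and $f_t$ maps this disc into $\A_{\delta^C}$. In the second case no orbit enters it. Hence the orbit of a clear point stays in $\A_{\delta^C}$. This proves (a), except for the points of $E$.

\emph{Step 4. The critical values.}
Divide $u$ by the position of the next graft. In this coordinate each graft is close to $-G$, and a new critical value is close to $-1$. By Lemma~\ref{lem:horn}, its orbit follows the orbit of $-1$ under $-G$ for any fixed number of steps, once $\delta$ is small. During these steps it stays in a fixed compact subset of $U\setminus\{\infty\}$, hence at distance at least $c$ from $K$.

Put $\eta=u^2/(2\sigma b_1(s))$. The second iterate of $-G$ adds $4c_1+o(1)$ to the square of a large point, and $\sigma b_1/a^2$ is close to $2c_1$. So after a fixed number of steps, $|\eta|$ exceeds any prescribed constant and $|\arg\eta|<1/10$. By \eqref{eq:euler}, each further pair increases $\eta$ by
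\[
1+O\big(|\eta|^{-1/2}+\delta^{-C}(|u|+\sigma^{1/2})\big),
\]
as long as $|u|\le1$. Let $\eps$ be a suitably high power of $\delta$, independent of $\omega$. Then $|\eta|$ grows and $|\arg\eta|<1/5$, until the chain ends or $|u|$ reaches $\eps$. In the latter case, since $x$ is constant along the flow, its Taylor expansion at $u=0$ reads
\[
x-x_0(s)=-x_0'(s)\,\sigma\eta\,\big(1+O(\delta^{-C}\eps)\big).
\]
The argument of $x_0'$ varies by at most $\theta_0$. So $x$ lies behind $x_0(s)$, at distance at least $\delta^C\eps^2\ge\omega$ from the rest of the path. The point is now clear, and Step 3 applies. This proves (c).

\emph{Step 5. Accuracy.}
For $|\zeta|\ge1$ and $\Re t=t_1$ we have $f_t(\zeta)=\beta x+O(\beta\tau)$. So the point of $E$ which corresponds to $z\in R_\delta$ starts with $x=\xi(z)$ for a closing move, and with $x=\xi(z)+O(\tau)$ for an opening move. This value is at distance at least $c\delta^2$ from $[0,4]$. Hence the point is clear and stays in $\{|\zeta|>1\}$. For a closing move it ends at $\beta(\xi(z)+O(\tau+\omega))$. For an opening move it ends within $\delta^{-C}\theta_0$ of $F(\xi^{-1}(\xi(z)+O(\tau+\omega)))$. Near $\xi(R_\delta)$, the derivative of $F\circ\xi^{-1}$ is bounded by a power of $1/\delta$ which does not depend on $C_1$. So (b) holds if $C_1$ is large.

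\emph{Step 6. Translations.}
Put $b_0=b(1+i\theta)$, $x=u-sb_0$, $x_0(s)=-sb_0$ and $\sigma=1/T$. Use single grafts, at $a=\sigma b_0/\tilde c_0$. Each acts by $u\mapsto u+\sigma b_0+O(|a|^2/|u|)$. Steps 2--4 apply with no condition on $\zeta$, with $G$ in place of $-G$, and with $\eta=u/(\sigma b_0)$. Since $x$ changes by less than $\omega$, (b) holds as well.
\end{proof}

By reflection, the lemma also holds in the coordinate $1/u$, with grafts placed below the region under consideration.

\subsection{Deforming an annulus}

\begin{lem}[\bf Exterior maps are made of moves]\label{lem:four}
Let $f(z)=\beta z+O(1)$ be univalent and zero-free on $\{|z|>1\}$, with $\beta\in\A_\delta$. Then the map $\beta z\mapsto f(z)$, $z\in R_\delta$, is a composition of four $\delta^C$-moves, and so is its inverse.
\end{lem}

\begin{proof}
Let $z_*$ minimize $|f|$ on $\{|z|=1+\delta/2\}$. Put $F_0(z)=\beta z_*(z-1)$ and $F_1(z)=f(z_*z)-f(z_*)$. Translate by $-\beta z_*$, apply the closing move of $F_0$ and then the opening move of $F_1$, and translate by $f(z_*)$. The segment $[0,f(z_*)]$ does not meet $f(\{|z|>1+\delta/2\})$. By Koebe's theorem, its length and its distance from $f(R_\delta)$ are at least $\delta^C$. So the last translation is a $\delta^C$-move, and likewise the first. The inverse of a move is a move.
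\end{proof}

From now on $L$ is large and $\Delta\ge L$. We call an orbit under a chain of grafts \emph{regular} if at every graft it lies in $\varphi(\Sigma_{\Delta})$.

\begin{prop}[\bf Deformation of a thin annulus]\label{prop:deform}
Let $A,A'\subset\C/\Z$ be essential annuli with $c/L\le\Mod A\le1$, and let $\chi:A\to A'$ be a conformal isomorphism homotopic to the inclusion. Suppose that $A\subset\{|\Im w|\le2\}$ and that the core of $A'$ is $\R/\Z$. Let $Q\subset A'$ lie within hyperbolic distance $CL$ of the core.

There is $T_*\le e^{C\Delta}$, depending only on $\Delta$, with the following property. For every $m\ge T_*$ there are an integer $l=O(L)$ and a chain of $T_*$ unit grafts from $\T_{m+T_*}$ to $\T_m$, with critical circles in $\{|\Im w|\le C\Delta\}$, such that:
\begin{enumerate}[\rm(a)]
\item every point of $Q+2\pi il$ is the endpoint of a regular orbit which starts in $A$;
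\item all points of $\{|\Im w|\le4\Delta\}$, outside a set of area at most $e^{-100\Delta}$, have regular orbits;
\item the orbit of each critical value stays in $\{|\Im w|\le C\Delta\}$, and at each later graft it is at distance at least $c$ from the annulus $K$ of that graft.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Geometry of thin annuli.}
Let $\tilde A$ be any essential annulus with $c/L\le\Mod\tilde A\le1$, and let $\tilde Q$ be a hyperbolic $CL$-neighborhood of its core. Then $\tilde Q$ has hyperbolic diameter $O(L)$. The annulus contains no band of height greater than $1$, so its hyperbolic density is at least $c$. Hence heights vary by $O(L)$ on $\tilde Q$. The density is $O(L)$ somewhere on the core, so by Koebe's theorem it is at most $e^{CL}$ on $\tilde Q$.

Pass to the coordinate $u$. Let $f$ map $\{|z|>1\}$ conformally onto the complement of the inner complementary continuum of $\tilde A$, fixing infinity. The positive harmonic function $\log|f^{-1}|$ takes the value $\pi\Mod\tilde A$ somewhere on the core, by monotonicity of the modulus. By Harnack's inequality it is at least $e^{-CL}$ on $\tilde Q$. It is $O(L)$ there, by the bound on heights for $f^{-1}(\tilde A)$. Thus
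\begin{equation}\label{eq:margin}
\tilde Q\subset f(R_{\delta_0}),\qquad\delta_0=e^{-CL}.
\end{equation}

\emph{Factorization.}
Let $Q'$ be the hyperbolic $1$-neighborhood of $Q$. Let $U_1\subset\chat$ be the union of $A$ and its outer complementary continuum, and let $U_2$ be the union of $A'$ and its inner complementary continuum. Glue $U_1$ to $U_2$ by $\chi$ and uniformize the resulting sphere. We get $\chi=\chi_2^{-1}\circ\chi_1$, where $\chi_1$ is univalent on $U_1$, fixes $\infty$ and omits $0$, while $\chi_2$ is univalent on $U_2$, fixes $0$ and omits $\infty$. We normalize so that the core of $\chi_1(A)$ meets the unit circle.

Write $\chi_1=(\chi_1\circ f)\circ f^{-1}$, where $f$ is the Riemann map of $U_1$, and do the same for $\chi_2$ in the coordinate $1/u$. By \eqref{eq:margin} and Koebe's theorem, the leading coefficients of these four exterior maps have moduli between $e^{-CL}$ and $e^{CL}$. By Lemma~\ref{lem:four}, there is $\beta$ with $\log|\beta|=O(L)$ such that $\beta\chi$ is, on $\chi^{-1}(Q')$, a composition of sixteen $e^{-CL}$-moves in the coordinates $u$ and $1/u$.

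To correct the factor $\beta$, choose $\beta'$ with $\log|\beta'|=O(1)$ and $\beta\beta'=e^{-4\pi^2l}$, $l\in\Z$. For small $b$ and $b'=b/(1+b^2)$, the identity
\[
\begin{pmatrix}1+b^2&0\\0&(1+b^2)^{-1}\end{pmatrix}=
\begin{pmatrix}1&0\\-b'&1\end{pmatrix}
\begin{pmatrix}1&b\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\b&1\end{pmatrix}
\begin{pmatrix}1&-b'\\0&1\end{pmatrix}
\]
expresses $u\mapsto(1+b^2)^2u$ through four small translations in $u$ and $1/u$. Since $A\subset\{|\Im w|\le2\}$, multiplication by $\beta'$ on $A$ is therefore a composition of a fixed number of moves. We follow it by the sixteen moves above, conjugated by this multiplication. In the coordinate $w$ the result is $\chi+2\pi il$.

\emph{Realization.}
The number of moves is an absolute constant. Starting from a slightly larger $Q'$, we may assume that each move is defined, with derivative at most $e^{CL}$, on an $e^{-CL}$-neighborhood of the current image of $\chi^{-1}(Q')$. Apply Lemma~\ref{lem:move} to the moves in turn, with parameters $\delta_i$ and $T_i$. Here $\delta_1=e^{-C\Delta}$ with $C$ large, $T_i$ is the least admissible value for $\delta_i$, and $\delta_{i+1}=T_i^{-3}$. For $V$ we take the current positions of the critical values of all earlier grafts. For $\nu$ we take the image of normalized area on $\{|\Im w|\le4\Delta\}$, after discarding the exceptional sets of the earlier moves.

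Then $T_*=\sum T_i\le e^{C\Delta}$. The orbits in Lemma~\ref{lem:move}(a) are regular, so (b) and (c) hold. The composition $H$ of all the grafts satisfies $|H(\chi^{-1}(w))-w-2\pi il|\le e^{CL}\delta_1$ on $Q'$. Since $Q'$ contains $\NN(Q,e^{-CL})$, Rouch\'e's theorem gives (a).
\end{proof}

\subsection{Avoiding the full basin}\label{ss:avoid}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Choose $k=\lceil e^{CL}\rceil$ so that $\Mod A_*$ in Lemma~\ref{lem:thin} is smaller than the modulus given by Lemma~\ref{lem:maze}. Let $\Delta=C_*L$. The absolute constant $C_*$ will be fixed in Step 4, and the constants $c,C$ up to that point do not depend on it. Let $T_*$ be as in Proposition~\ref{prop:deform}, choose $M=\lceil e^{C\Delta}\rceil\ge kT_*\Delta$, and put
\[
m_0=kM+1,\qquad m_1=m_0+kT_*,\qquad D=m_1^2,\qquad d_0=1000\,k\,m_1D.
\]
We start from the polynomial $z(z^k-1)^M$, with $\alpha=0$, and add grafts until the degree is $d_0$.

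We say that a set $B$ \emph{confines $\alpha$ with margin $\eps\le1$} if every point within $\eps$ of the complement of $B$ has a fate other than $\alpha$. By Lemma~\ref{lem:Z}(a), after one more graft $h$ the set
\begin{equation}\label{eq:pull}
h^{-1}(B)\cup Z
\end{equation}
confines $\alpha$ with margin $\eps/d_0^2$.

\emph{Step 1. Places where $X$ is sparse.}
Call a height $y$ in $\T_{d_0}$ \emph{light} if, for every $s\ge1$, at most $100L^2s$ points of $X$ have height within $s$ of $y$. By the Hardy--Littlewood maximal inequality, the other heights have measure at most $d_0/10$. Take a maximal $100D$-separated set of heights $y$ such that $y$ and $y\pm2\Delta$ are light, and call its elements \emph{stations}. There are at least $25km_1$ of them.

Choose $k$ stations, in cyclic order, with at least $7m_1$ stations between any two. Move each by at most $\pi$ to obtain heights $y_1,\dots,y_k$ with
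\begin{equation}\label{eq:cong}
y_{j+1}-y_j\in\ell_{m_0}/k+2\pi\Z\qquad(1\le j<k).
\end{equation}
Apply Lemma~\ref{lem:maze} in the coordinate $w-iy_j$ and pass to a subannulus. We get an annulus $A_j$ conformally equivalent to $A_*$. It lies in a band of height $1/L$, at distance at least $c/L^2$ from $X$.

\emph{Step 2. Deforming the $k$ annuli.}
Let $Q_1$ and $Q_2$ be the hyperbolic $1$- and $2$-neighborhoods of $Q_0$ in $A_*$. The $k$ copies of $Q_1$ in $\T_{m_0}$ confine $\alpha$ with margin $e^{-CL}$. Apply Proposition~\ref{prop:deform} to $A_j$, $A_*$ and $Q_2$, with $m=m_0+(k-j)T_*$. Position the $j$-th chain so that its set $Q_2+2\pi il$ is the $j$-th copy of $Q_2$. Different chains are at distance at least $M$, so each acts near the others as a translation, up to an error less than $e^{-M}$.

We obtain a tree of degree $m_1$. The origins of the $k$ local coordinates are \emph{base points} in $\T_{m_1}$. They have the same real part, and by \eqref{eq:ell} their heights satisfy \eqref{eq:cong} up to $O(1/M)$. Let $\tilde A_j$ be the $1/M$-neighborhood of the copy of $A_j$ at the $j$-th base point. Then $|\tilde A_j|\le2/L$.

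Let $K_i$ and $Z_i$ belong to the $i$-th of these $kT_*$ grafts, and let $H_i$ be the composition of the preceding ones. Put $\BB=\bigcup_iH_i^{-1}(Z_i)$. Then $\BB\cup\bigcup_j\tilde A_j$ confines $\alpha$. Indeed, consider an orbit which avoids all $Z_i$ and ends in the $j$-th copy of $Q_1$. By Proposition~\ref{prop:deform}(a), a regular orbit from $\tilde A_j$ has the same endpoint. By Lemma~\ref{lem:Z}(b) and backward induction, the two orbits coincide.

We claim that
\begin{equation}\label{eq:area}
|\BB\cap\Pi|\le C/\Delta^2\qquad\text{for every band $\Pi$ of height }1.
\end{equation}
Put $\omega(x)=e^{-\dist(x,\Pi)}$ and
\[
\rho_i(w)=\sum_{x\in H_i^{-1}(w)}\omega(x)\,|H_i'(x)|^{-2}.
\]
By Lemma~\ref{lem:graft}(b) and Proposition~\ref{prop:deform}(c), $H_i$ is a covering over $\NN(K_i,c)$. Its inverse branches on discs in this set are injective maps into $\T_{m_1}$. By Koebe's theorem, on discs of half the radius they have bounded distortion and images of bounded diameter. The set $K_i$ is connected and lies in a band of bounded height. Hence $\sup\rho_i\le C\inf\rho_i$ on $\NN(K_i,c/2)$, which contains $Z_i$. Since $|K_i|\ge\Mod K_i\ge1$, we get
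\[
\int_{H_i^{-1}(Z_i)}\omega=\int_{Z_i}\rho_i\le\frac C{\Delta^2}\int_{K_i}\rho_i=\frac C{\Delta^2}\int_{H_i^{-1}(K_i)}\omega.
\]
The sets $H_i^{-1}(K_i)$ are pairwise disjoint, as their points have different fates. Summation over $i$ proves \eqref{eq:area}.

Moreover, by Proposition~\ref{prop:deform}(b), the part of $\BB$ within $3\Delta$ of a base point has area at most $2e^{-100\Delta}$.

\emph{Step 3. Cutting into pieces.}
Divide $\T_{m_1}$ into bands, called \emph{pieces}. There are $k$ \emph{central} pieces of height $4\Delta$, centered at the base points. The other pieces have heights between $R$ and $2R$, where $R$ is a large absolute constant. In all there are at most $7m_1$ pieces. Assign stations to them in cyclic order, giving $y_j$ to the $j$-th central piece.

Between any two adjacent pieces we now insert a graft of weight $r\ge D$. In Step 4 we shall put two unit grafts in each of the resulting gaps. Taking these into account, we choose the weights one after another so that in the final torus every piece is within $C$ of its station. The last weight is chosen to make the degree equal to $d_0$. By \eqref{eq:ell} and \eqref{eq:cong}, we can arrange that the $j$-th base point arrives at $iy_j+O(1/M)$.

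We perform the cuts successively, replacing the confining set $B$ by \eqref{eq:pull} each time. The new set consists of the \emph{transported part} $\varphi(B\cap\Sigma_1)$ and a \emph{remainder} $E$. The remainder lies within $C$ of the boundary of the inserted band, and
\[
|E|\le|Z|+\int_B\varrho.
\]
By \eqref{eq:long}, the transports through all the cuts together move points by at most $C$ in local coordinates, and multiply areas by at most $C$. These constants do not depend on $R$.

We show by induction that all remainders can be made to have area at most $\beta=C'/(L\Delta)$, for an absolute constant $C'$. Choose the critical value uniformly in a unit square at the height of the cut, and estimate the mean of $\int_B\varrho$ by Lemma~\ref{lem:graft}(e).
\begin{itemize}
\item By \eqref{eq:area}, Fubini's theorem and $\int\varrho\le C$, the transported set $\BB$ contributes at most $C/\Delta^2$.
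\item The transported sets $\tilde A_j$ are at distance at least $\Delta$ from the cut, and all but one are at distance at least $M/2$. They contribute at most $C/(L\Delta)+Ck/(LM)$.
\item At most two earlier remainders come closer to the cut than $D$, and none comes closer than $R/2$. So the earlier remainders contribute at most $C\beta/R+Cm_1\beta/D\le\beta/2$, if $R$ is large.
\end{itemize}
Hence some choice of the critical value gives $|E|\le C/(L\Delta)+\beta/2\le\beta$.

After all the cuts we have a set $B$ which confines $\alpha$ with margin at least
\begin{equation}\label{eq:final}
e^{-CL}d_0^{-16m_1}\ge e^{-D/2}.
\end{equation}
It lies within $C$ of the pieces. Near a non-central piece it has area at most $C/(L\Delta)$, and we call all of it the \emph{end part}. Near the $j$-th central piece it is the union of three sets:
\begin{itemize}
\item an \emph{end part} of area at most $C/(L\Delta)$, within $C$ of the boundary of the piece;
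\item a \emph{small part} of area at most $Ce^{-100\Delta}$;
\item an \emph{annular part}, within $Ce^{-2\pi\Delta}+1/M$ of the copy of $A_j$.
\end{itemize}

\emph{Step 4. Random grafts.}
For each piece we insert one unit graft in the gap above it and one in the gap below it. Orbits meet the upper one first. Their critical values are independent and uniformly distributed in unit squares, placed at a fixed distance from the piece which is large enough for Lemma~\ref{lem:random} to apply to $B$.

Fix a piece. For the moment we apply only its own two grafts, and replace those of the other pieces by their translations. Call $x\in X$ \emph{bad} if its orbit meets the set $Z$ of one of the two grafts, or ends in the part of $B$ near this piece. By the choice of the stations, at most $CL^2$ points of $X$ are within bounded distance of the boundary of the piece, and at most $CL^2\Delta$ are within bounded distance of the piece itself. We estimate the expected number of bad points.

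By Lemma~\ref{lem:graft}(d), only points within bounded distance of the boundary can meet a set $Z$ or reach the end part. The first event has probability at most $C/\Delta^2$. The second has probability at most $C/(L\Delta)$, by Lemma~\ref{lem:random} with $y\le C$. Here we condition on the upper graft and apply the lemma to the lower one, except at the upper end of a central piece. There we condition on the lower graft, and apply the lemma to the upper graft and to the image of the end part under the main branch of the lower one.

The probability of reaching the small part is at most $Ce^{16\pi\Delta-100\Delta}$, by Lemma~\ref{lem:random} for the lower graft with $y\le4\Delta+C$. Finally, an orbit which avoids both sets $Z$ and ends in the annular part is regular, by Lemma~\ref{lem:Z}(b). It then starts within $Ce^{-2\pi\Delta}+C/M$ of $A_j$, where there is no point of $X$.

The expected number of bad points is therefore at most
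\[
\frac{CL^2}{L\Delta}+CL^2\Delta\,e^{-40\Delta}=\frac C{C_*}+o(1)\qquad(L\to\infty).
\]
Fix $C_*$ so that this is less than $1$. For every piece we can then choose its two grafts so that no point is bad.

Now apply all the grafts together, and let $x\in X$. The grafts of all pieces except the one nearest to $x$ are at distance at least $D$ from its orbit. They differ from translations by $O(e^{-2\pi D})$ there. By Lemma~\ref{lem:Z}(a), the two grafts of the nearest piece multiply errors by at most $d_0^4$. So the true orbit of any point within $e^{-d_0}$ of $x$ stays within $e^{-D}$ of the orbit considered above. It either falls into the annulus $K$ of one of these two grafts, or ends within $e^{-D}$ of the complement of $B$. By \eqref{eq:final}, in both cases it has a fate other than $\alpha$. Since $d_0\le e^{C\Delta}=e^{CC_*L}$, the proof is complete.
\end{proof}

\subsection{From one leaf to many roots}

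\begin{proof}[Proof of the Main Theorem]
Let $L=C\sqrt n$, where $C\ge2$ is so large that Theorem~\ref{thm:one} applies. If $d<2d_0$, the assertion is empty once the constant in the Main Theorem is large enough. Otherwise put $b=\lfloor d/d_0\rfloor\ge d/(2d_0)$. Using polynomials with two distinct roots, build a tree $\TT_0$ of degree $d$ which has $b$ leaves of multiplicity $d_0$.

For almost every $z_0\in\D$, all points of $\pi_{z_0}(S)$ have fates in $\TT_0$ and avoid the punctures of the transit maps of these leaves. Fix such a $z_0$. Each of the $b$ leaves then receives a finite subset of $\T_{d_0}$, and at most $nd/(L^2d_0)\le b/2$ of them receive more than $L^2d_0$ points. To each of the others attach the tree given by Theorem~\ref{thm:one}. The resulting tree has at least $d/(4d_0)\ge de^{-C\sqrt n}$ simple leaves which are not the fate of any point of $\pi_{z_0}(S)$.

Attach further polynomials with two distinct roots until all leaves are simple. After an arbitrarily small change of $z_0$, all points of $\pi_{z_0}(S)$ have fates again, and the same leaves are missed. Lemma~\ref{lem:tree} now gives the polynomial $p$.
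\end{proof}

\begin{proof}[Proof of Theorem B]
Take $L=c\log\log d$, with $c$ so small that $d_0^3\le\frac14\log d$. Suppose that $S$ has at most $L^2d/4$ points. Choose a set of at most $e^{3d_0}$ points whose $e^{-d_0}$-neighborhood is all of $\T_{d_0}$, and apply Theorem~\ref{thm:one} to each of its subsets with at most $L^2d_0$ elements. We obtain a family of at most $e^{d_0^3}\le d^{1/4}$ trees. For every $X\subset\T_{d_0}$ with at most $L^2d_0$ points, one of these trees has a simple leaf which is not the fate of any point of $X$.

Take $\TT_0$ as in the previous proof. Attach to its $b$ leaves of multiplicity $d_0$ independent, uniformly chosen members of the family, and complete the result to a tree with simple leaves. Choose $z_0\in\D$ uniformly. All these choices are independent of $S$.

Almost surely all points of $\pi_{z_0}(S)$ have fates. Given $S$ and $z_0$, at least $d/(4d_0)$ leaves of $\TT_0$ receive at most $L^2d_0$ points. So the probability that every leaf of the final tree is the fate of some point is at most
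\[
(1-d^{-1/4})^{d/(4d_0)}\le\tfrac12e^{-\sqrt d}.
\]
By Fubini's theorem we can fix the tree and $z_0$ so that this bound holds for the probability over $S$ alone, and all points still have fates almost surely. By Lemma~\ref{lem:tree} and bounded convergence, $p=p_i$ has the required property for large $i$.
\end{proof}

\end{document}
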